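\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\h}{\hbar}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Ross--Singer Asymptotics for Partial Density Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ross and Singer described the density of those sections of $L^k$ that vanish to order $\ve k$ along a divisor, when the data are circle-invariant near the divisor. It has an error-function profile at the edge of a forbidden region, and it is smooth on a real blow-up. We give a short proof of the whole result from H\"ormander's estimate for a smooth metric. The orthogonal projection onto these sections is shown to be exponentially close to deleting the first $\ve k$ terms of a Taylor series. The expansion to all orders then comes from the Fourier transform of a Gaussian.
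\end{abstract}

\maketitle

\section{Introduction}

Our method is visible in the simplest example. Give the polynomials on $\mathbb C$ the norm $\|f\|^2=\frac1\pi\int|f|^2e^{-k|z|^2}d\lambda$, where $\lambda$ is Lebesgue measure. The monomials are orthogonal, so projecting onto the polynomials that vanish to order $\ve k$ at the origin just deletes the first $\ve k$ terms. On the circle $|z|^2=x$ the weighted reproducing kernel, as a function of the angle $\theta$ between its arguments, is
\begin{equation}\label{eq:model}
k\exp\big(kx(e^{i\theta}-1)\big)=ke^{-kx}\sum_{n\ge0}\frac{(kx)^n}{n!}e^{in\theta},
\end{equation}
and the partial density function is the sum of the Fourier coefficients with $n\ge\ve k$. For large $k$ the left side of \eqref{eq:model} is close to the Gaussian $k\exp(ikx\theta-kx\theta^2/2)$. Fourier inversion turns this into the approximate value $k\,\Phi\big(\sqrt{k/x}\,(x-\ve)\big)$ for the sum, where
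\[
\Phi(y)=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-t^2/2}\,dt .
\]

Forbidden regions, such as $\{x<\ve\}$ here, were studied by Shiffman--Zelditch \cite{SZ} and Pokorny--Singer \cite{PS} in the toric case, and by Berman \cite{Berman} and Coman--Marinescu \cite{CM} without symmetry. Ross and Singer \cite{RS} found the behaviour across the boundary, to all orders, assuming only a circle action near the divisor. Zelditch--Zhou gave new proofs of the error-function law for global circle actions \cite{ZZ1} and extended it to spectral subspaces of Toeplitz operators \cite{ZZ2}. Still for global actions, Shabtai \cite{Shabtai} obtained off-diagonal asymptotics and Ioos \cite{Ioos} complete off-diagonal expansions. Sun \cite{Sun} studied the forbidden region for vanishing along a submanifold. Our purpose is to prove the theorem of Ross and Singer, with its local hypothesis and its full conclusion, by a shorter and more elementary argument.\medskip

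Let $L$ be a positive hermitian holomorphic line bundle on a compact complex manifold $X$ of dimension $d$, and let $Y$ be a smooth divisor. For a local holomorphic frame $\sigma$ write $|\sigma|^2=e^{-\phi}$, and put $\omega=\frac{i}{2\pi}\p\dbar\phi$. We take $L^2$-norms with respect to $dV=\omega^d/d!$. The \emph{partial density function} is
\[
\rho_k^\ve=\sum_\alpha|s_\alpha|^2,
\]
where $\{s_\alpha\}$ is an orthonormal basis of $H^0(X,L^k\otimes\mathcal I_Y^{\ve k})$, and $\rho_k=\rho_k^0$. As in \cite{RS}, $\ve$ is rational and $k$ runs over the positive integers with $\ve k\in\mathbb N$. See Remark \ref{rem:real} for other values.

Assume that a neighbourhood $U$ of $Y$ carries a holomorphic $S^1$-action which lifts to $L|_U$ and preserves the metric. Assume also that the action is $e^{i\theta}\cdot(z,w)=(e^{i\theta}z,w)$ in local coordinates with $Y=\{z=0\}$. Let $v$ be its generator and $\mu$ its Hamiltonian vanishing on $Y$. We normalise $\mu$ and the length of $v$ so that, in an invariant frame,
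\begin{equation}\label{eq:mu}
\mu=z\phi_z,\qquad |v|^2=|z|^2\phi_{z\bar z}.
\end{equation}
Both equal $x$ in the example. After shrinking $U$ we have $U=\{\mu<\ve_0\}$ for some $\ve_0>0$ (see \S\ref{sec:setup}), and we set $\mu=\ve_0$ outside $U$. Fix $0<\ve<\ve_0$. The following are Theorems 1.1 and 1.2 of \cite{RS}, stated slightly more precisely.

\begin{thm}\label{thm:main1}
On each compact subset of $\{\mu\ne\ve\}$ there is a $c>0$ such that
\[
\rho_k^\ve=\begin{cases}O(e^{-ck})&\text{where }\mu<\ve,\\ \rho_k+O(e^{-ck})&\text{where }\mu>\ve.\end{cases}
\]
\end{thm}

Put $\h=k^{-1/2}$ and $\hat\rho(p,\h)=k^{-d}\rho_k^\ve(p)$. Let $\beta\colon\widetilde X\to X\times[0,\infty)$ be the real blow-up along $\mu^{-1}(\ve)\times\{0\}$, recalled in Appendix \ref{app}.

\begin{thm}\label{thm:main2}
The function $\hat\rho$ is the restriction of $\beta_*F$ for a smooth function $F$ on $\widetilde X$, and it has an asymptotic expansion in powers of $\h$ as a distribution on $X$. Moreover, there are polynomials $G_j(p,\cdot)$ in one variable, with coefficients smooth on $U\setminus Y$ and with $G_0=1$, such that for every $N$
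\begin{equation}\label{eq:main}
\hat\rho(p,\h)=\sum_{j<N}\h^j\,G_j(p,\p_y)\Phi(y)+O(\h^N),\qquad y=\frac{\mu(p)-\ve}{\h\,|v(p)|},
\end{equation}
uniformly on compact subsets of $U\setminus Y$. In particular, on such sets
\begin{equation}\label{eq:leading}
\hat\rho(p,\h)=\frac1{\sqrt{2\pi|v(p)|^2}}\int_{-\infty}^{(\mu(p)-\ve)/\h}e^{-\frac{t^2}{2|v(p)|^2}}\,dt+O(\h).
\end{equation}
\end{thm}

The proof reproduces the two steps in the example. First, the sections vanishing to order $\ve k$ are \emph{exactly} the global sections orthogonal to a space $V$ of sections over $U$, namely the polynomials in $z$ of degree less than $\ve k$. By the maximum principle, elements of $V$ are exponentially small near $\p U$, so they are almost global holomorphic sections. Linear algebra then shows that the projection we need is almost the deletion of Taylor terms (Proposition \ref{prop:trunc}). Second, the ordinary Bergman kernel along an orbit is a Gaussian times a series of polynomials. We integrate it against the Dirichlet kernel and read off \eqref{eq:main}.

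This replaces several parts of \cite{RS}: the Legendre transform, the family of Bergman kernels on $Y$, the extremal envelope with its singular $\dbar$-estimate, and the Euler--Maclaurin and Laplace expansions. The later proofs in \cite{ZZ1,Ioos} start from the Boutet de Monvel--Sj\"ostrand parametrix or from the off-diagonal expansion of \cite{DLM}. We use no stationary phase and no asymptotics of individual weight spaces, and we quote no expansion of a Bergman kernel. The one we need is proved in Section \ref{sec:local}.

Several of the ideas are borrowed. Section \ref{sec:local} is a condensed form of the argument of Hezari--Kelleher--Seto--Xu \cite{HKSX}, which builds on \cite{Tian,BBS}. Sun \cite{Sun} also cuts off local sections, corrects them by H\"ormander's estimate, and projects them orthogonally to the sections vanishing to high order. Fourier analysis of the Bergman kernel along orbits is the approach of \cite{ZZ1,Shabtai}. The computation in Section \ref{sec:proof} is that of an Edgeworth expansion for a lattice distribution, where absorbing the lattice into a multiplier as in \eqref{eq:dirichlet} is a known device (compare \cite{KM}). Our contribution is Proposition \ref{prop:trunc} with its short proof, and the observation that together with \eqref{eq:dirichlet} it yields the whole theorem.

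\section{Partial Bergman kernels}

\subsection{Definitions}
Throughout, $k$ is large, and $C,c$ denote positive constants independent of $k$ and of the points and sections involved. We write $\|\cdot\|$ for the $L^2$-norm and $\|\cdot\|_\infty$ for the supremum norm on $X$. Let
\[
H=H^0(X,L^k),\qquad H^\ve=H^0(X,L^k\otimes\mathcal I_Y^{\ve k}),
\]
and let $P$ and $P^\ve$ be the orthogonal projections of $L^2(X,L^k)$ onto these spaces. Given $p\in X$, identify $L_p^k$ with $\mathbb C$ by means of a unit vector, and define $K_p\in H$ by $\langle s,K_p\rangle=s(p)$ for all $s\in H$. Expanding in orthonormal bases gives
\begin{equation}\label{eq:rho}
\rho_k(p)=K_p(p)=\|K_p\|^2,\qquad \rho_k^\ve(p)=(P^\ve K_p)(p).
\end{equation}

\subsection{Basic bounds}
We use H\"ormander's estimate \cite[Chapter VIII]{Demailly} in the following standard form. For all large $k$ and all smooth sections $u$ of $L^k$ on $X$,
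\begin{equation}\label{eq:hormander}
\|u-Pu\|\le C\|\dbar u\|.
\end{equation}

Take a chart with coordinates $\zeta$ and frame $\sigma$, and let $p$ range over a compact subset of it. Finitely many such subsets cover $X$. Put $Z=\zeta-\zeta(p)$ and define the frame
\begin{equation}\label{eq:frame}
\sigma_p=\exp\Big(\tfrac12\phi(p)+\sum\phi_l(p)Z_l+\tfrac12\sum\phi_{lm}(p)Z_lZ_m\Big)\,\sigma .
\end{equation}
By Taylor's theorem $|\sigma_p|^2=e^{-\phi_p(Z)}$, where
\[
\phi_p(Z)=q_p(Z)+O(|Z|^3),\qquad q_p(Z)=\sum\phi_{l\bar m}(p)Z_l\bar Z_m\ge c|Z|^2 .
\]
We take $\sigma_p^k(p)$ as the unit vector in $L_p^k$.

\begin{lem}\label{lem:bounds}
If $u\in L^2(X,L^k)$ is smooth on the ball $\{|Z|\le\h\}$, then
\begin{equation}\label{eq:submean}
|u(p)|\le Ck^{d/2}\|u\|+C\sup_{|Z|\le\h}|\dbar u| .
\end{equation}
For $s\in H$, and for $u$ smooth on $X$,
\begin{equation}\label{eq:bounds}
\|s\|_\infty\le Ck^{d/2}\|s\|,\qquad \|K_p\|\le Ck^{d/2},\qquad \|u-Pu\|_\infty\le Ck^{d/2}\|\dbar u\|_\infty .
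\end{equation}
Each $C^m$-norm of $\rho_k^\ve$ is bounded by a power of $k$.
\end{lem}

\begin{proof}
On the ball, $|\sigma_p^k|$ is bounded above and below. Write $u=f(W)\sigma_p^k$ with $W=Z/\h$. For $|W|\le1$ the Cauchy--Pompeiu formula gives
\[
f(0)=\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}W)\,d\theta+O\Big(\sup_{|W|\le1}|\dbar f|\Big).
\]
Averaging over $W$ and using Cauchy--Schwarz gives \eqref{eq:submean}. The first two bounds in \eqref{eq:bounds} follow at once. For the third, apply \eqref{eq:submean} to $u-Pu$ and use \eqref{eq:hormander}. Finally, if $s\in H$ has norm one, Cauchy's inequalities on the same ball bound each derivative of $|s|^2$ at $p$ by a power of $k$. The function $\rho_k^\ve$ is a sum of at most $\dim H=\int\rho_k\,dV=O(k^d)$ such terms.
\end{proof}

\section{Local Bergman kernels}\label{sec:local}

This section involves neither $Y$ nor the action. Its result is the well-known expansion of the Bergman kernel near the diagonal \cite{BBS,DLM,HKSX}, and we include a proof to keep the paper self-contained. Fix a smooth $\psi\colon\mathbb R\to[0,1]$, equal to $1$ near $0$ and supported in $(-\frac12,\frac12)$. Put $W=Z/\h$ and $\chi=\psi(\h^{1/3}|W|)$.

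\begin{prop}\label{prop:local}
There are holomorphic polynomials $Q_j(W)$, with coefficients smooth in $p$ and with $Q_0=1$, such that for every $N\ge1$
\[
\Big\|k^{-d}K_p-\chi\sum_{j<N}\h^jQ_j(W)\,\sigma_p^k\Big\|_\infty=O(\h^N).
\]
\end{prop}

\begin{proof}
Let $\gamma$ be the Gaussian probability measure $\pi^{-d}\det(q_p)\,e^{-q_p(W)}d\lambda(W)$. On $D=\{|W|\le\h^{-1/3}\}$ we have
\[
k^d|\sigma_p|^{2k}\,dV=J\,d\gamma,\qquad J=\exp\big(q_p(W)-\h^{-2}\phi_p(\h W)\big)\,\frac{\det q_{p+\h W}}{\det q_p}.
\]
The exponent is $\h$ times a cubic form in $(W,\bar W)$ whose coefficients are smooth in $(p,\h W)$. Hence $J$ and $1/J$ are bounded on $D$. Taylor's theorem in $\h$ gives
\[
J=\sum_{j<N}\h^jJ_j+O\big(\h^N(1+|W|)^{3N}\big)\quad\text{on }D,
\]
where the $J_j$ are polynomials in $(W,\bar W)$ and $J_0=1$.

The measures $\gamma$ and $\chi\gamma$ are invariant under $W\mapsto e^{i\theta}W$. So, for either of them, a polynomial in $(W,\bar W)$ is orthogonal to every holomorphic monomial of larger degree. In particular its orthogonal projection $\Pi$ onto the holomorphic functions in $L^2(\gamma)$ is a polynomial. This is computed from a finite Gram matrix, and so depends smoothly on $p$. Define
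\[
Q_0=1,\qquad Q_j=-\Pi\big(J_1Q_{j-1}+\dots+J_jQ_0\big),\qquad Q=\sum_{j<N}\h^jQ_j .
\]
Then $JQ=S+O(\h^N(1+|W|)^M)$ on $D$ for some $M$, where the polynomial $S=\sum_{i+j<N}\h^{i+j}J_iQ_j$ satisfies $\Pi S=1$.

Put $u=k^d\chi Q\,\sigma_p^k$. Let $s\in H$, and write $s=f(W)\sigma_p^k$ near $p$. Since $1/J$ is bounded, $\int_D|f|^2d\gamma\le Ck^d\|s\|^2$. By Cauchy--Schwarz,
\[
\langle s,u\rangle=\int\chi f\,\overline{JQ}\,d\gamma=\int\chi f\,\overline S\,d\gamma+O(k^{d/2}\h^N)\|s\| .
\]
By the rotation invariance just noted, we may replace $f$ in the last integral by its Taylor polynomial $g$ of degree $\deg S$. The coefficients of $g$ are $O(k^{d/2})\|s\|$ by Cauchy's inequalities on the unit ball, so removing $\chi$ then costs $O(\h^\infty)\|s\|$. What remains is
\[
\int g\,\overline S\,d\gamma=\int g\,d\gamma=g(0)=\langle s,K_p\rangle .
\]
As $s\in H$ was arbitrary, $\|Pu-K_p\|=O(k^{d/2}\h^N)$, and \eqref{eq:bounds} gives $\|Pu-K_p\|_\infty=O(k^d\h^N)$. Finally, on the support of $\dbar u$ we have $|W|\ge c\h^{-1/3}$ and $|\sigma_p^k|\le Ce^{-c|W|^2}$. Thus $\|u-Pu\|_\infty=O(\h^\infty)$, again by \eqref{eq:bounds}.
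\end{proof}

At $W=0$ this gives the Tian--Catlin--Zelditch expansion
\begin{equation}\label{eq:tcz}
k^{-d}\rho_k=\sum_{j<N}\h^ja_j+O(\h^N)\quad\text{uniformly on }X .
\end{equation}
The functions $a_j=Q_j(0)$ are globally defined and smooth, because the coefficients of an asymptotic expansion are unique.

\section{Truncation along the divisor}

\subsection{Circle-invariant set-up}\label{sec:setup}
After multiplying the lifted action by a character near each component of $Y$, we may assume that it is trivial on $L|_Y$. Averaging a holomorphic frame then gives an invariant holomorphic frame $\sigma$ near any point of $Y$. Its potential $\phi$ depends only on $w$ and $t=\log|z|^2$, and \eqref{eq:mu} reads
\begin{equation}\label{eq:t}
\mu=\phi_t,\qquad |v|^2=\phi_{tt}>0\qquad(z\neq0).
\end{equation}
These functions are independent of all choices, since $z\p_z$ is determined by the action and two invariant frames differ by a function of $w$. The function $\mu$ vanishes on $Y$ and increases strictly with $|z|$. So for small $\ve_0$ we may replace $U$ by the relatively compact neighbourhood $\{\mu<\ve_0\}$ of $Y$, which is covered by finitely many charts of the form $\{|z|<R(w)\}$ with invariant frames.

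A holomorphic section $s$ of $L^k$ on $U$ has a Taylor expansion
\[
s=\sum_{n\ge0}s_n,\qquad s_n=f_n(w)z^n\sigma^k .
\]
The term $s_n$ is the component of $s$ of weight $n$ for the action, so it is defined on all of $U$. The action on $L^2(U,L^k)$ is unitary, so different weights are orthogonal.

\begin{dfn}
Let $V$ be the space of square-integrable holomorphic sections of $L^k$ on $U$ with $s_n=0$ for $n\ge\ve k$. Extending by zero, we regard $V$ as a closed subspace of $L^2(X,L^k)$. Let $T$ be the orthogonal projection onto $V$.
\end{dfn}

For $s\in H$ we have $Ts=\one_U\sum_{n<\ve k}s_n$. Therefore
\begin{equation}\label{eq:perp}
H^\ve=H\cap V^\perp .
\end{equation}

\begin{lem}\label{lem:max}
The estimate
\[
|s|\le Ck^{d/2}e^{-ck(\mu-\ve)^2}\|s\|
\]
holds on $\{\mu\le\ve\}$ if $s\in H^\ve$, and on $\{\mu\ge\ve\}$ if $s\in V$.
\end{lem}

\begin{proof}
There is nothing to prove on $Y$ or outside $U$. Fix $w$, write $s=f(z)\sigma^k$, and let $t=t_\ve$ be the circle on which $\mu=\ve$. In the first case $f(z)/z^{\ve k}$ is holomorphic inside this circle. In the second it is holomorphic outside the circle, including at $\infty$. In both cases the maximum principle and \eqref{eq:t} give
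\[
|s|^2\le e^{-kI}\sup_{\mu=\ve}|s|^2,\qquad I=\phi(t)-\phi(t_\ve)-\ve(t-t_\ve)=\int_{t_\ve}^t(\mu-\ve)\,dt' .
\]
Substituting $dt'=d\mu/|v|^2$ shows that $I\ge(\mu-\ve)^2/(2\sup_U|v|^2)$. Now bound the supremum of $|s|$ by \eqref{eq:submean}.
\end{proof}

\subsection{Projection is truncation}

\begin{prop}\label{prop:trunc}
For all $s\in H$ we have $\|s-P^\ve s-Ts\|_\infty\le Ce^{-ck}\|s\|$.
\end{prop}

\begin{proof}
Fix $\chi_U\in C_c^\infty(U)$ equal to $1$ on $\{\mu\le\frac12(\ve+\ve_0)\}$. For $f\in V$, Lemma \ref{lem:max} shows that $\dbar(\chi_Uf)$ and $(1-\chi_U)f$ are uniformly $O(e^{-ck})\|f\|$. Applying \eqref{eq:bounds} to $u=\chi_Uf$ and to $P((1-\chi_U)f)\in H$, we get
\begin{equation}\label{eq:almost}
\|Pf-f\|_\infty\le Ce^{-ck}\|f\|\qquad(f\in V).
\end{equation}

An element of $H$ is orthogonal to $V$ if and only if it is orthogonal to $PV$. Since $H$ is finite-dimensional, \eqref{eq:perp} says that $PV$ is the orthogonal complement of $H^\ve$ in $H$. So, given $s\in H$, there is an $f\in V$ with
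\[
s-P^\ve s=Pf .
\]
By \eqref{eq:almost}, $\|f\|\le2\|Pf\|\le2\|s\|$. Applying $T$ gives $Ts=TPf$, and hence
\[
\|Ts-f\|=\|T(Pf-f)\|\le Ce^{-ck}\|s\| .
\]
Now write $Pf-Ts=P(f-Ts)+(PTs-Ts)$. The first term is uniformly $O(e^{-ck})\|s\|$ by \eqref{eq:bounds}, and the second by \eqref{eq:almost}.
\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

Take $s=K_p$ in Proposition \ref{prop:trunc} and evaluate at $p$. By \eqref{eq:rho} and \eqref{eq:bounds},
\begin{equation}\label{eq:key}
\rho_k^\ve(p)=\rho_k(p)-(TK_p)(p)+O(e^{-ck})\quad\text{uniformly on }X .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
The sections $P^\ve K_p\in H^\ve$ and $TK_p\in V$ have norm $O(k^{d/2})$. If $\mu(p)<\ve$, apply Lemma \ref{lem:max} to the first and use \eqref{eq:rho}. If $\mu(p)>\ve$, apply it to the second and use \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
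\emph{The expansion \eqref{eq:main}.} Let $p$ range over a compact subset of $U\setminus Y$, and write $\mu$ and $|v|$ for the values at $p$. In an invariant frame $\sigma$, the vector $e^{k\phi(p)/2}\sigma^k$ has unit length along the orbit of $p$. Define $\kappa$ by
\[
k^{-d}K_p(e^{i\theta}\cdot p)=\kappa(\theta)\,e^{k\phi(p)/2}\sigma^k .
\]
Then $\kappa(0)=k^{-d}\rho_k(p)$, and $k^{-d}(TK_p)(p)$ is the sum of the Fourier coefficients of $\kappa$ with $0\le n<\ve k$. Summing a geometric series,
\begin{equation}\label{eq:dirichlet}
\sum_{0\le n<\ve k}e^{-in\theta}=b(\theta)\int_0^{\ve k}e^{-ix\theta}\,dx,\qquad b(\theta)=\frac{i\theta}{1-e^{-i\theta}} .
\end{equation}
The function $b$ is smooth on $[-\pi,\pi]$, and $b(0)=1$. We obtain the exact formula
\begin{equation}\label{eq:exact}
k^{-d}(TK_p)(p)=\frac1{2\pi}\int_0^{\ve k}\!\!\int_{-\pi}^{\pi}\kappa(\theta)\,b(\theta)\,e^{-ix\theta}\,d\theta\,dx .
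\end{equation}

Apply Proposition \ref{prop:local} with the frame $\sigma$ and the coordinates $\zeta=(\log z,w)$ near $p$. The orbit is $Z=(i\theta,0)$. Since $t=\zeta_1+\bar\zeta_1$, equation \eqref{eq:t} gives $\phi_1=\mu$ and $\phi_{11}=|v|^2$ in \eqref{eq:frame}. Hence, uniformly for $|\theta|\le\pi$,
\[
\kappa(\theta)=e^{ik\mu\theta-k|v|^2\theta^2/2}\sum_{j<N}\h^jQ_j(i\theta/\h,0)+O(\h^N).
\]
Here we have dropped $\chi$, because the sum times the Gaussian is $O(\h^\infty)$ wherever $\chi\ne1$. Put $\tau=|v|\theta/\h$ and multiply by the Taylor expansion of $b(\h\tau/|v|)$. The Gaussian absorbs the powers of $\tau$ in the remainder, so
\begin{equation}\label{eq:G}
\kappa(\theta)\,b(\theta)=e^{ik\mu\theta-\tau^2/2}\,G(i\tau)+O(\h^N),\qquad G=\sum_{j<N}\h^jG_j(p,\cdot),
\end{equation}
for polynomials $G_j$ that are smooth in $p$, with $G_0=1$ and $G_j(p,0)=a_j(p)$. They do not depend on the chart, because $\kappa$ does not.

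Insert \eqref{eq:G} in \eqref{eq:exact} and put $\eta=\h(k\mu-x)/|v|$. Then $(k\mu-x)\theta=\eta\tau$, the change of variables preserves area, and $x=\ve k$ corresponds to $\eta=y$. Thus
\[
k^{-d}(TK_p)(p)=\int_y^{\mu/(\h|v|)}\frac1{2\pi}\int_{|\tau|\le\pi|v|/\h}G(i\tau)\,e^{i\eta\tau-\tau^2/2}\,d\tau\,d\eta+O(\h^{N-2}).
\]
Up to $O(\h^\infty)$ we may extend the inner integral to $\mathbb R$. With its factor $1/2\pi$ it then equals $G(\p_\eta)\Phi'(\eta)$. As $\mu/|v|$ is bounded below, we may next extend the outer integral to $+\infty$ with the same error. This gives
\[
k^{-d}(TK_p)(p)=G(0)-G(\p_y)\Phi(y)+O(\h^{N-2}).
\]
Since $G(0)=k^{-d}\rho_k(p)+O(\h^N)$, equation \eqref{eq:key} becomes $\hat\rho=G(\p_y)\Phi(y)+O(\h^{N-2})$. The function $\Phi$ and its derivatives are bounded, so using $N+2$ in place of $N$ proves \eqref{eq:main}. The case $N=1$ is \eqref{eq:leading}.\smallskip

\emph{Smoothness on the blow-up.} Choose $\vartheta\in C_c^\infty(U\setminus Y)$ equal to $1$ near $\mu^{-1}(\ve)$, and set
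\[
A_j=\vartheta\,G_j(p,\p_y)\Phi(y)+(1-\vartheta)\,\one_{\{\mu>\ve\}}\,a_j .
\]
Use \eqref{eq:main} on the support of $\vartheta$, and Theorem \ref{thm:main1} with \eqref{eq:tcz} on the support of $1-\vartheta$. For every $N$ we get
\begin{equation}\label{eq:global}
\hat\rho=\sum_{j<N}\h^jA_j+O(\h^N)\quad\text{uniformly on }X .
\end{equation}
Each $A_j$ is smooth on $\widetilde X$ by Lemma \ref{lem:Phi}, and the derivatives of $\rho_k^\ve$ grow at most polynomially in $k$ by Lemma \ref{lem:bounds}. Lemma \ref{lem:borel} now provides $F$.\smallskip

\emph{The distributional expansion.} We have $A_j=\one_{\{\mu>\ve\}}a_j+B_j\big(p,(\mu-\ve)/\h\big)$, where
\[
B_j(p,\xi)=\vartheta(p)\Big(\big[G_j(p,\p)\Phi\big]\big(\xi/|v(p)|\big)-G_j(p,0)\one_{\{\xi>0\}}\Big).
\]
This function and all its $p$-derivatives decrease rapidly in $\xi$. To integrate the second term of $A_j$ against $g\in C^\infty(X)$, use $\mu$ as a coordinate on $U\setminus Y$. For fixed $\xi$, expand $g(p)B_j(p,\xi)\,dV$ by Taylor's theorem about $\mu=\ve$, and substitute $\mu=\ve+\h\xi$. By the rapid decrease in $\xi$, the term of order $l$ contributes $\h^{l+1}$ times a distribution supported on $\mu^{-1}(\ve)$. The remainder of order $N$ contributes $O(\h^{N+1})\|g\|_{C^N}$. With \eqref{eq:global}, this is the required expansion.
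\end{proof}

\begin{rem}\label{rem:real}
The estimates leading to Theorem \ref{thm:main1} and \eqref{eq:main} are uniform for $\ve$ in compact subsets of $(0,\ve_0)$, and the $G_j$ do not depend on $\ve$. For real $\ve$ and arbitrary $k$ they therefore apply with $\lceil\ve k\rceil/k$ in place of $\ve$. This changes $y$ by $O(\h)$, so Theorem \ref{thm:main1} and \eqref{eq:leading} hold as stated without the condition $\ve k\in\mathbb N$.
\end{rem}

\appendix

\section{The Real Blow-up}\label{app}

Near $\Sigma=\mu^{-1}(\ve)$, the manifold $X$ is the product of $\Sigma$ and an interval with coordinate $\mu$. The blow-up $\widetilde X$ is the manifold with corners obtained from $X\times[0,\infty)$ by using the polar coordinates
\[
\mu-\ve=r\cos\alpha,\qquad \h=r\sin\alpha,\qquad r\ge0,\quad 0\le\alpha\le\pi,
\]
near $\Sigma\times\{0\}$. The natural map $\beta$ is smooth and proper. It is a diffeomorphism over $\{\h>0\}$, where we identify a function $F$ with $\beta_*F$. We need two facts from calculus.

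\begin{lem}\label{lem:Phi}
For each $l\ge0$, the function $\Phi^{(l)}(y)$ extends smoothly to the part of $\widetilde X$ over $U\setminus Y$.
\end{lem}

\begin{proof}
The angle $\alpha$ is smooth on this part of $\widetilde X$, and $y=|v|^{-1}\cot\alpha$ is smooth for $0<\alpha<\pi$. Near $\alpha=0$ and near $\alpha=\pi$, the function $1/y=|v|\tan\alpha$ is smooth and does not change sign. By Gaussian decay, $\Phi^{(l)}(1/x)$ is smooth up to $x=0$ from either side.
\end{proof}

\begin{lem}\label{lem:borel}
Let $f_k\in C^\infty(X)$ be given for $k$ in a set of positive integers, with each $C^m$-norm bounded by a power of $k$. Suppose that $A_j\in C^\infty(\widetilde X)$ and that, for every $N$,
\[
f_k=\sum_{j<N}\h^jA_j(\cdot,\h)+O(\h^N)\quad\text{uniformly on }X,\qquad \h=k^{-1/2}.
\]
Then there is an $F\in C^\infty(\widetilde X)$ with $F(\cdot,k^{-1/2})=f_k$ for all these $k$.
\end{lem}

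\begin{proof}
We begin with Borel's construction, using the cut-off $\psi$ of Section \ref{sec:local}. The function $\h$ is smooth and proper on $\widetilde X$. For $j\ge1$, the term $\psi(\h/\delta)\h^jA_j$ is therefore $O(\delta)$ in $C^{j-1}(\widetilde X)$ and $O(\delta\h^{j-1})$ pointwise. If $\delta_j\to0$ fast enough, then $F_0=\sum_j\psi(\h/\delta_j)\h^jA_j$ is smooth on $\widetilde X$ and has the same expansion as $f_k$. Hence $E_k=f_k-F_0(\cdot,k^{-1/2})$ is uniformly $O(k^{-\infty})$.

Since $r\ge\h$, each derivative of $r$ and $\alpha$ along $X$ is bounded by a power of $1/\h$. So each $C^m$-norm of $E_k$ is bounded by a power of $k$. The Landau--Kolmogorov inequality $\|E\|_{C^m}^2\le C_m\|E\|_{C^0}\|E\|_{C^{2m}}$ now shows that $\|E_k\|_{C^m}=O(k^{-\infty})$ for every $m$. Put
\[
F=F_0+\sum_k\psi(\h^{-2}-k)\,E_k .
\]
The terms of the sum have disjoint supports, and all derivatives of the sum are $O(\h^\infty)$. It is therefore smooth on $X\times[0,\infty)$, and so on $\widetilde X$. At $\h=k^{-1/2}$ it equals $E_k$.
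\end{proof}

\end{document}
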